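\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Def}{Definition}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}

\begin{document}

\title{On the Drinfeld Centers of the Homflypt Category and of $\Rep(GL_t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic zero. Let $\HH$ be the Homflypt category over $k$ with parameters $v,s$, where $s$ is not a root of unity and $v^2$ is not a power of $s^2$. We prove that the Drinfeld center of $\HH$ is $\HH\boxtimes\HH^{rev}\boxtimes\LL$, where $\LL$ is the category of finite dimensional representations of $\mathbb Z$. We also determine the center of Deligne's category $\Rep(GL_t)$ for every $t\in k$, including the integers: every half-braiding is a direct sum of tensor nilpotent deformations of scalar ones. Both proofs rest on a bound, independent of $n$, for the size of the tensor product of a fixed object with an $n$th symmetric or exterior power.
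\end{abstract}

\maketitle

\section{Introduction}

The Drinfeld center of Deligne's category $\Rep(S_t)$ was studied by J.~Flake and R.~Laugwitz \cite{FL}, and its indecomposable objects were classified by J.~Flake, N.~Harman and R.~Laugwitz \cite{FHL}. To our knowledge, the corresponding problem has remained open for $\Rep(GL_t)$ and for its quantization, the Homflypt category. We solve it for $\Rep(GL_t)$ at every value of $t$, and for the Homflypt category at the parameters for which it is semisimple.

Let $k$ be an algebraically closed field of characteristic zero. Fix $v,s\in k^\times$ such that $s$ is not a root of unity and $v^2\neq s^{2n}$ for all $n\in\mathbb Z$. For example, $k$ may be the algebraic closure of $\mathbb Q(v,s)$.

\begin{Def}
{\bf The Homflypt category.} Take the $k$-linear category whose objects are words in $V$ and $V^*$ and whose morphisms are linear combinations of framed oriented tangles, subject to three relations:
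\begin{enumerate}
\item the positive crossing $T\in\End(V\otimes V)$ satisfies $T-T^{-1}=s-s^{-1}$;
\item a positive curl is the scalar $v^{-1}$;
\item the unknot is the scalar $\delta=(v^{-1}-v)/(s-s^{-1})$.
\end{enumerate}
We obtain $\HH$ by adjoining finite direct sums and images of idempotents.
\end{Def}

The category $\HH$ is a semisimple ribbon category. We denote its braiding by $\sigma$. Its simple objects $[\lambda,\mu]$ are indexed by pairs of Young diagrams, and it is graded by $\deg[\lambda,\mu]=|\lambda|-|\mu|$.

\begin{Def}
{\bf The Drinfeld center.} An object of the center $\ZZ(\mathcal C)$ of a monoidal category $\mathcal C$ is an object $X$ of $\mathcal C$ with a half-braiding. This is a natural family of isomorphisms $c_W:W\otimes X\to X\otimes W$ satisfying $c_{W\otimes W'}=(c_W\otimes1)(1\otimes c_{W'})$. The morphisms are the morphisms of $\mathcal C$ which respect the half-braidings.
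\end{Def}

There are three evident families of objects in $\ZZ(\HH)$. An object $Y$ of $\HH$ has a lift $Y^+$, with $c_W=\sigma_{W,Y}$, and a lift $Y^-$, with $c_W=\sigma_{Y,W}^{-1}$. Let $\LL$ be the category of finite dimensional vector spaces $U$ with an automorphism $\alpha$. We view $U$ as a sum of copies of the unit object $\one$, and give it the half-braiding $c_W=\alpha^{\deg W}$ for homogeneous $W$. Our first theorem says that these families account for the whole center.

\begin{Thm}
The functor $(Y,Y',U)\mapsto Y^+\otimes Y'^-\otimes U$ induces an equivalence of monoidal categories
$$\HH\boxtimes\HH^{rev}\boxtimes\LL\ \cong\ \ZZ(\HH).$$
Thus every object of $\ZZ(\HH)$ is a finite direct sum
$$\bigoplus\ [\lambda,\mu]^+\otimes[\nu,\rho]^-\otimes U_{\lambda,\mu,\nu,\rho},$$
and morphisms are given, summand by summand, by morphisms of $\LL$.
\end{Thm}

\noindent We prove this theorem in section 5. Write $k_a$ for the one dimensional object of $\LL$ with $\alpha=a$.

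\begin{Cor}
The simple objects of $\ZZ(\HH)$ are the objects $[\lambda,\mu]^+\otimes[\nu,\rho]^-\otimes k_a$ with $a\in k^\times$, and no two of them are isomorphic. The indecomposable objects are obtained by replacing $k_a$ with a Jordan block.
\end{Cor}

For a modular category $\mathcal C$, M.~M\"uger \cite{Mu} proved that $\ZZ(\mathcal C)\cong\mathcal C\boxtimes\mathcal C^{rev}$. His proof sums over all simple objects, and $\HH$ has infinitely many. For a quantum group of finite rank, the analogous question concerns the finite dimensional representations of the quantum double. See M.~Takeuchi \cite{Ta} for $\mathfrak{sl}_2$, and \cite{VY} for the general theory. That theory relies on weight vectors, and the objects of $\HH$ have no underlying vector spaces. We use instead the categorical action constructed by J.~Brundan, A.~Savage and B.~Webster \cite{BSW2}, and show that very few of its weights can occur.

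We now turn to the classical case.

\begin{Def}
{\bf Deligne's category.} Let $t\in k$. Take the $k$-linear category whose objects are words in $V$ and $V^*$ and whose morphism spaces have the oriented Brauer diagrams as bases, a closed loop being the scalar $t$. We obtain $\DD_t=\Rep(GL_t)$ by adjoining finite direct sums and images of idempotents.
\end{Def}

This is a symmetric category, and it is semisimple when $t\notin\mathbb Z$ \cite{De2}. We denote its symmetry by $\sigma$ as well. For $u\in\End(V\otimes X)$, let $u_i\in\End(V^{\otimes n}\otimes X)$ be $u$ acting on $X$ and the $i$th copy of $V$. We call $u$ {\em tensor nilpotent} if $u_1u_2\cdots u_n=0$ for some $n$.

\begin{Thm}
For every $t\in k$,
$$\ZZ(\DD_t)=\bigoplus_{a\in k^\times}\ZZ_a .$$
Here $\ZZ_a$ is equivalent to the category of pairs $(X,u)$, where $X$ is an object of $\DD_t$ and $u\in\End(V\otimes X)$ is tensor nilpotent with $u_1u_2=u_2u_1$. The half-braiding of such a pair is determined by $c_V=a\,\sigma_{V,X}(1+u)$.
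\end{Thm}

\begin{Cor}
If $t\notin\mathbb Z$, the simple objects of $\ZZ(\DD_t)$ are the simple objects of $\DD_t$ with the half-braidings $c_W=a^{\deg W}\sigma_{W,X}$, for $a\in k^\times$.
\end{Cor}

\noindent We prove Theorem 2 and Corollary 2 in section 6. In geometric language, an object of the center is an equivariant sheaf on $GL_t$, and Theorem 2 says that it is supported on a nilpotent thickening of finitely many scalar matrices. For $\Rep(S_t)$, by contrast, noncentral conjugacy classes contribute to the center \cite{FHL}. The method of \cite{FHL} is reduction to finite rank by ultraproducts. Our argument takes place inside $\DD_t$ and does not need semisimplicity.

{\em Remark.} We do not treat $\Rep(O_t)$, the Kauffman category, or the Homflypt category at the excluded parameters.

\section{Half-braidings and the monodromy}

Let $\mathcal C$ be $\HH$ or $\DD_t$. The {\em monodromy} of an object $(X,c)$ of $\ZZ(\mathcal C)$ is the automorphism
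$$y_X=\sigma_{X,V}\,c_V$$
of $V\otimes X$. It is the double braiding of $V^+$ and $X$ in the braided category $\ZZ(\mathcal C)$.

\begin{Lem}\label{determined}
Let $X,X'$ be objects of $\ZZ(\mathcal C)$. A morphism $g:X\to X'$ of $\mathcal C$ lies in $\ZZ(\mathcal C)$ if and only if $(1\otimes g)y_X=y_{X'}(1\otimes g)$. In particular, a half-braiding is determined by its monodromy.
\end{Lem}

\begin{proof}
The equation says that $g$ intertwines $c_V$ and $c'_V$. Consider the class of objects $W$ for which $g$ intertwines $c_W$ and $c'_W$. It is closed under tensor products, direct sums and summands. It is closed under duals, because $c_{W^*}$ is obtained from $c_W^{-1}$ by rotating the strand $W$. So it contains every object as soon as it contains $V$.
\end{proof}

Let $\mathcal A\subset\ZZ(\HH)$ be the full subcategory of objects $X$ with $y_X=1\otimes\alpha$ for some automorphism $\alpha$ of $X$.

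\begin{Lem}\label{A}
The functor $(Y',U)\mapsto Y'^-\otimes U$ induces an equivalence $\HH^{rev}\boxtimes\LL\cong\mathcal A$.
\end{Lem}

\begin{proof}
The monodromy of $Y'^-\otimes U$ is $1\otimes1\otimes\alpha$. By Lemma \ref{determined}, $\mathcal A$ is therefore the category of objects of $\HH$ equipped with an automorphism. Since $\HH$ is semisimple, such an automorphism is the same as a family of automorphisms of the multiplicity spaces.
\end{proof}

\section{Preliminaries for Young idempotents and categorical actions}

This section collects the known results which we use, together with two short consequences.

\subsection{The simple objects of $\HH$}

The content of the cell $c$ in row $i$ and column $j$ of a Young diagram is $cn(c)=j-i$. The following is due to A.~Aiston and H.~Morton \cite{AM} and C.~Blanchet \cite{Bl} when $\mu=\emptyset$. For the general case, and for the semisimplicity of $\HH$, see J.~Brundan \cite{Br}.

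\begin{Prop}\label{branch}
We have
$$V\otimes[\lambda,\mu]\cong\bigoplus_c\,[\lambda+c,\mu]\ \oplus\ \bigoplus_{c'}\,[\lambda,\mu-c'],$$
where $c$ runs over the cells which can be added to $\lambda$, and $c'$ over the cells which can be removed from $\mu$. The double braiding acts on these summands by $s^{2cn(c)}$ and $v^2s^{-2cn(c')}$ respectively. The rule for $V^*$ is obtained by exchanging the roles of $\lambda$ and $\mu$.
\end{Prop}

By our assumptions on $v$ and $s$, these eigenvalues are pairwise distinct. Recall also that a simple object of a semisimple ribbon category has nonzero dimension.

Let $f_n,g_n\in\End(V^{\otimes n})$ be the Young idempotents on which every elementary positive crossing acts by $s$ and by $-s^{-1}$ respectively. Their images are $S^n=[(n),\emptyset]$ and $\Lambda^n=[(1^n),\emptyset]$.

\begin{Lem}\label{bounded}
For a fixed object $X$ of $\HH$, the lengths of $S^n\otimes X$ and $\Lambda^n\otimes X$ are bounded independently of $n$.
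\end{Lem}

\begin{proof}
We may assume that $X$ is a word of length $d$. A row or a column has one removable cell, and adding or removing a cell increases the number of removable cells by at most one. So each pair of diagrams which appears while we apply Proposition \ref{branch} $d$ times has at most $d+1$ removable cells in all. Each application therefore multiplies the length by at most $d+2$.
\end{proof}

\subsection{The affine Hecke algebra}

Let $X$ be an object of $\ZZ(\HH)$, and number the strands of $V^{\otimes n}\otimes X$ starting from the one next to $X$. Let $T_i$ be the positive crossing of strands $i$ and $i+1$. Let $y_i$ be the monodromy of $V^{\otimes(i-1)}\otimes X$, acting with strand $i$. The $y_i$ commute and $y_{i+1}=T_iy_iT_i$. These operators define an action of the affine Hecke algebra $\widehat H_n$. Symmetric Laurent polynomials in the $y_i$ are central in $\widehat H_n$.

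The next lemma is a form of S.~Kato's criterion for a principal series module to be generated by its spherical vector \cite{Ka}.

\begin{Lem}\label{kato}
The element $\Delta_+=\prod_{i<j}(s^2y_j-y_i)$ lies in the two-sided ideal of $\widehat H_n$ generated by $f_n$. The element $\Delta_-=\prod_{i<j}(s^{-2}y_j-y_i)$ lies in the ideal generated by $g_n$.
\end{Lem}

\begin{proof}
Let $R=k[y_1^{\pm1},\dots,y_n^{\pm1}]$, and for $p\in R$ put
$$\partial p=\sum_{\pi\in S_n}\pi\Bigl(p\Big/\prod_{i<j}(y_j-y_i)\Bigr).$$
The polynomial representation $\widehat H_nf_n\cong R$ is faithful. On it, $f_n$ acts by the Hall--Littlewood symmetrizer $p\mapsto\gamma\,\partial(\Delta_+p)$, where
$$\gamma^{-1}=\prod_{m=1}^n(1+s^2+\dots+s^{2m-2});$$
see \cite{Ma}. The ring $R$ is free over $R^{S_n}$, and $(p,q)\mapsto\partial(pq)$ is a perfect pairing. Choose dual bases $\{p_r\}$ and $\{q_r\}$, so that $\sum_rp_r\,\partial(q_rp)=p$ for all $p$. Then $\sum_rp_rf_nq_r=\gamma\Delta_+$.

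Replacing $s$ by $-s^{-1}$ leaves $\widehat H_n$ unchanged and turns the first statement into the second.
\end{proof}

\subsection{The categorical action}

The category $\ZZ(\HH)$ is abelian. Its objects have finite length and its morphism spaces are finite dimensional. Consider its endofunctors
$$E=V^+\otimes-,\qquad F=(V^*)^+\otimes-.$$
Tangles in a solid cylinder, with $X$ placed along the axis, act on their composites. This makes $\ZZ(\HH)$ a module category over the affine Homflypt category, with the dot acting by the monodromy \cite{Br,MS}. The affine Homflypt category is the quantum Heisenberg category of central charge zero \cite{BSW1}.

Let $E_a$ be the generalized eigenspace of the monodromy on $E$ for the eigenvalue $a\in k^\times$, and let $F_a$ be the adjoint summand of $F$. Thus $E=\bigoplus E_a$ and $F=\bigoplus F_a$. The joint generalized eigenspace of $y_1,\dots,y_n$ on $E^nX$ with eigenvalues $a_1,\dots,a_n$ is $E_{a_n}\cdots E_{a_1}X$.

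A {\em weight} is a finitely supported function $w:k^\times\to\mathbb Z$. Write $e_a$ for the characteristic function of $\{a\}$. The following is Theorem A of \cite{BSW2}, together with the description of the weights in section 4 of that paper. Our $w(a)$ is the negative of their $\langle h_a,\lambda\rangle$.

\begin{Prop}[Brundan--Savage--Webster]\label{bsw}
There is a decomposition $\ZZ(\HH)=\bigoplus_w\ZZ_w$, indexed by weights, with the following properties.
\begin{enumerate}
\item The exact functors $E_a$ and $F_a$ are adjoint on both sides. The functor $E_a$ adds $e_{as^2}+e_{as^{-2}}-2e_a$ to the weight, and $F_a$ subtracts it.
\item Let $X\in\ZZ_w$ and $n=w(a)$. Then
\begin{align*}
F_aE_aX&\cong E_aF_aX\oplus X^{\oplus n}&&\text{if } n\geq0,\\
E_aF_aX&\cong F_aE_aX\oplus X^{\oplus(-n)}&&\text{if } n\leq0.
\end{align*}
\item If $\ZZ_w\neq0$, then $\sum_aw(a)=0$ and $\prod_aa^{w(a)}=v^{-2}$.
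\end{enumerate}
\end{Prop}

For example, $\one$ has weight $e_1-e_{v^2}$. We say that $w$ {\em occurs} if $\ZZ_w\neq0$.

\section{The weights of $\ZZ(\HH)$}

Choose a representative $a$ for each coset $C$ of $s^{2\mathbb Z}$ in $k^\times$. The {\em profile} of a weight $w$ on $C$ is the sequence of integers $(h_i)_{i\in\mathbb Z}$ defined by
$$w(as^{2i})=h_i-h_{i+1},\qquad h_i=0\ \text{ for } i\gg0 .$$
For $i\ll0$, the entry $h_i$ is equal to the {\em level} $\ell_C=\sum_{b\in C}w(b)$.

By Proposition \ref{bsw}(1), $E_{as^{2i}}$ moves one unit from $h_i$ to $h_{i+1}$, and $F_{as^{2i}}$ moves one unit back. These functors change no other entry, on this or any other coset. In particular they preserve all levels.

\begin{Lem}\label{move}
Let $0\neq X\in\ZZ_w$. Then $E_b^mX\neq0$ for $0\leq m\leq w(b)$, and $F_b^mX\neq0$ for $0\leq m\leq-w(b)$. Consequently, if $w$ occurs, so does every weight obtained by exchanging two entries in one of its profiles.
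\end{Lem}

\begin{proof}
This is the usual $\mathfrak{sl}_2$ computation. Put $n=w(b)$. In the Grothendieck group, Proposition \ref{bsw} gives
$$[F_bE_b^mX]=[E_b^mF_bX]+m(n-m+1)[E_b^{m-1}X].$$
For $1\leq m\leq n$, the right side has positive length if $E_b^{m-1}X\neq0$. So $E_b^mX\neq0$ by induction. The proof for $F_b$ is the same.

Taking $m=|n|$ exchanges two adjacent entries, and any exchange is a product of adjacent ones.
\end{proof}

The next proposition is the main step. If a profile had too much room to move, then $S^N\otimes X$ or $\Lambda^N\otimes X$ would have too many summands.

\begin{Prop}\label{rays}
Suppose that $w$ occurs.
\begin{enumerate}
\item No profile of $w$ has an entry $\geq2$, and at most one profile has a positive entry.
\item On no coset $C$ does the profile have an entry $\leq\ell_C-2$, and there is at most one coset $C$ on which the profile has an entry $<\ell_C$.
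\end{enumerate}
\end{Prop}

\begin{proof}
Suppose that (1) fails. By Lemma \ref{move}, we may exchange each offending entry with a zero far to the right. We may therefore assume that each offending entry $h_p$ is followed only by zeros. Fix $0\neq X\in\ZZ_w$. For integers $N$ and $n$ with $1\leq n<N/2$, we define a sequence $\mathbf a(n)=(a_1,\dots,a_N)$ as follows.

Case $(a)$: two different cosets have positive entries, at positions $p$ and $p'$. Let $a,a'$ be their representatives, and put $b=as^{2p}$ and $b'=a's^{2p'}$. Set
$$\mathbf a(n)=\bigl(b,\ bs^2,\dots,bs^{2(N-n-1)},\ b',\ b's^2,\dots,b's^{2(n-1)}\bigr).$$
The corresponding functors carry one unit $N-n$ places to the right in the first profile, and then one unit $n$ places to the right in the second.

Case $(b)$: some entry satisfies $h_p\geq2$. Put $b=as^{2p}$ and set
$$\mathbf a(n)=\bigl(b,\ b,\ bs^2,\ bs^2,\dots,bs^{2(n-1)},\ bs^{2(n-1)},\ bs^{2n},\ bs^{2(n+1)},\dots,bs^{2(N-n-1)}\bigr).$$
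The corresponding functors carry two units together $n$ places to the right, and then carry one of them further.

In both cases, each single or double step moves units from a position which holds at least that many to a position which holds zero. So Lemma \ref{move} gives
$$E_{a_N}\cdots E_{a_1}X\neq0 .$$
Within each coset, the exponents of $s$ in $\mathbf a(n)$ are weakly increasing. Hence $a_i\neq s^2a_j$ for $i<j$, and $\Delta_+$ acts invertibly on $E_{a_N}\cdots E_{a_1}X$.

Decompose $E^NX$ into generalized eigenspaces for the symmetric Laurent polynomials in $y_1,\dots,y_N$. These summands are stable under $\widehat H_N$. Let $B_n$ be the one which contains $E_{a_N}\cdots E_{a_1}X$. Since $\Delta_+$ is nonzero on $B_n$, Lemma \ref{kato} shows that $f_NB_n\neq0$.

Different values of $n$ give different multisets $\{a_1,\dots,a_N\}$, and hence different summands $B_n$. Therefore $S^N\otimes X=f_NE^NX$ has length at least $N/2-1$ for every $N$. This contradicts Lemma \ref{bounded}.

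For (2), move each offending entry $h_p$ so far to the left that it is preceded only by entries equal to $\ell_C$. The functors $E_{as^{2(p-1)}},E_{as^{2(p-2)}},\dots$ now carry the deficit to the left. Define $\mathbf a(n)$ as above, with $b=as^{2(p-1)}$, with $b'$ likewise, and with $s^{-2}$ in place of $s^2$. The exponents are now weakly decreasing within each coset, so $\Delta_-$ acts invertibly. The same argument with $g_N$ shows that the length of $\Lambda^N\otimes X$ is unbounded.
\end{proof}

\begin{Prop}\label{weights}
Suppose that $w$ occurs. Then there is a coset $C_+$ of level $1$ whose profile has all entries in $\{0,1\}$, and a coset $C_-$ of level $-1$ whose profile has all entries in $\{-1,0\}$. All other profiles are zero.
\end{Prop}

\begin{proof}
If all levels were zero, $\prod_aa^{w(a)}$ would be a power of $s^2$. This is excluded by Proposition \ref{bsw}(3) and our assumption on $v$. The levels sum to zero, so some coset $C_+$ has level $\ell>0$.

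The profile on $C_+$ has the positive entry $\ell$, and it has the entry $0<\ell$. By Proposition \ref{rays}, $\ell=1$ and all of its entries lie in $\{0,1\}$.

By the same proposition, the entries on every other coset $C$ satisfy $\ell_C\leq h_i\leq0$. The levels of these cosets sum to $-1$. So one of them has level $-1$, and the rest have level zero and zero profile.
\end{proof}

\section{Proof of Theorem 1}

The functor of Theorem 1 is monoidal, since tensor factors can be reordered using the braiding of $\ZZ(\HH)$. By Lemma \ref{A}, it remains to show that
$$\Phi:\HH\boxtimes\mathcal A\to\ZZ(\HH),\qquad(Y,A)\mapsto Y^+\otimes A,$$
is an equivalence.

\begin{Lem}\label{ff}
The functor $\Phi$ is fully faithful.
\end{Lem}

\begin{proof}
We have
$$\Hom(Y^+\otimes A,\ Y'^+\otimes A')\cong\Hom\bigl((Y'^*\otimes Y)^+\otimes A,\ A'\bigr).$$
So it suffices to show that $\Hom(Y^+\otimes A,A')=0$ when $Y$ is simple and $Y\not\cong\one$. We may assume that the automorphisms $\alpha$ of $A$ and $\alpha'$ of $A'$ each have a single eigenvalue, say $a$ and $a'$.

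Closing the strand $V$ in $y_X^n$ gives an endomorphism of $X$ which commutes with all morphisms of $\ZZ(\HH)$. On $A'$ it is $\delta\,\alpha'^n$. On $Y^+\otimes A$ it is $r_n\,(1\otimes\alpha^n)$, where
$$r_n=\sum_j\frac{\dim Y_j}{\dim Y}\,m_j^n .$$
Here the $Y_j$ are the simple summands of $V\otimes Y$, and the $m_j$ are the eigenvalues in Proposition \ref{branch}.

A nonzero morphism would force $r_n=\delta\,(a'/a)^n$ for all $n\geq0$. But the sum for $r_n$ has at least two terms, its coefficients are nonzero, and the $m_j$ are distinct. This contradicts the linear independence of distinct geometric sequences.
\end{proof}

Let $w$ be a weight which occurs. An {\em inversion} of $w$ is a pair $i<j$ with $h_i<h_j$ in the profile on $C_+$, or with $h_i>h_j$ in the profile on $C_-$. There are finitely many inversions. If there are none, both profiles have a single step, and $w=e_a-e_b$ with $a\in C_+$ and $b\in C_-$.

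\begin{Lem}\label{vacuum}
If $w$ has no inversions, then $\ZZ_w\subset\mathcal A$.
\end{Lem}

\begin{proof}
Let $X\in\ZZ_w$. For $a'\neq a$ we have $w(a')\leq0$. So $E_{a'}$ moves a unit from an entry to a neighbor which is at least as large, and the two entries then differ by at least $2$. Such a weight does not occur, by Proposition \ref{weights}. Hence $E_{a'}X=0$. For the same reason, $F_aX=0$.

Thus $EX=E_aX$, and Proposition \ref{bsw}(2) gives $F_aE_aX\cong X$. By adjunction,
$$\dim\End(EX)=\dim\Hom(X,F_aE_aX)=\dim\End(X),$$
where all morphisms are taken in $\ZZ(\HH)$. The map $\End(X)\to\End(EX)$ given by $\beta\mapsto1\otimes\beta$ is injective, so it is bijective. The monodromy $y_X$ lies in $\End(EX)$. Therefore $y_X=1\otimes\alpha$ for some $\alpha$, which is necessarily invertible.
\end{proof}

{\bf Proof of Theorem 1}:
The essential image of $\Phi$ is closed under direct sums and under $E$ and $F$. It is closed under direct summands, because $\Phi$ is fully faithful and idempotents split in $\HH\boxtimes\mathcal A$. We show by induction on the number of inversions of $w$ that it contains every $X\in\ZZ_w$. Lemma \ref{vacuum} starts the induction.

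If $w$ has an inversion, it has one between adjacent positions. Let $b\in k^\times$ be the corresponding eigenvalue.

If $b\in C_+$, then $w(b)=-1$. By Proposition \ref{bsw}(2), $X$ is a summand of $E_bF_bX$, and hence of $E(F_bX)$. The weight of $F_bX$ has one inversion fewer.

If $b\in C_-$, then $w(b)=1$, and $X$ is a summand of $F(E_bX)$. The weight of $E_bX$ has one inversion fewer.

In both cases $X$ lies in the essential image. Together with Lemma \ref{ff}, this proves the theorem. Corollary 1 follows from the Jordan normal form. \qed

\section{Proof of Theorem 2}

In this section $t\in k$ is arbitrary, and $f_n,g_n\in k[S_n]$ denote the ordinary symmetrizer and antisymmetrizer.

\subsection{Matrices with commuting entries}

One may think of $y\in\End(V\otimes X)$ as a $t\times t$ matrix whose entries are operators on $X$. The equation $y_1y_2=y_2y_1$ then says that the entries commute.

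\begin{Lem}\label{matrix}
The monodromy identifies $\ZZ(\DD_t)$ with the category of pairs $(X,y)$, where $y$ is an automorphism of $V\otimes X$ and $y_1y_2=y_2y_1$.
\end{Lem}

\begin{proof}
The equation expresses the naturality of $c_{V\otimes V}$ with respect to $\sigma_{V,V}$. By Lemma \ref{determined}, we need only construct a half-braiding from such a pair.

Write $x^T\in\End(V^*\otimes X)$ for the morphism obtained from $x\in\End(V\otimes X)$ by rotating the strand $V$. The inverse $y^{-1}$ is a polynomial in $y$, so the entries of $y$ and $y^{-1}$ all commute. It follows that $(y^{-1})^T$ is invertible, with inverse $y^T$.

For a word $W$, let $y_W\in\End(W\otimes X)$ be the product of one factor $y$ for each letter $V$ and one factor $(y^{-1})^T$ for each letter $V^*$. The factors commute, so $y_W$ is natural for permutations. It is natural for cups and caps because $yy^{-1}=y^{-1}y=1$. Thus $c_W=\sigma_{W,X}\,y_W$ extends to a half-braiding.
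\end{proof}

Fix such a pair $(X,y)$ with $X\neq0$.

\begin{Lem}\label{cosets}
There is a constant $K$ such that, for every $n$ and for $\pi=f_n$ or $\pi=g_n$,
$$\dim\ \pi\End(V^{\otimes n}\otimes X)\,\pi\leq K .$$
\end{Lem}

\begin{proof}
The object $X$ is a summand of a finite sum of words. So it suffices to bound the number of $S_n\times S_n$ orbits of diagrams from $V^{\otimes n}\otimes W$ to $V^{\otimes n}\otimes W'$, for fixed words $W,W'$.

No arc has both ends in the same block $V^{\otimes n}$. Hence an orbit is determined by recording, for each endpoint of $W$ and $W'$, which other such endpoint or which of the two blocks it is joined to. The number of possibilities is bounded independently of $n$.
\end{proof}

Let $A_n\subset\End(V^{\otimes n}\otimes X)$ be the subalgebra generated by $S_n$ and $y_1,\dots,y_n$. It contains $k[S_n]$. Since the $y_i$ commute, acting on the first $m$ and the last $n$ copies of $V$ defines an algebra homomorphism
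$$A_m\otimes A_n\to A_{m+n},\qquad x\otimes x'\mapsto x*x' .$$
We write $x^{*r}$ for the $r$-fold product, and call $x\in A_m$ tensor nilpotent if $x^{*r}=0$ for some $r$. For $m=1$ this agrees with the earlier definition.

If $x^{*r}=0$, then also $x^r=0$. Indeed, $x^r$ is obtained from $x^{*r}$ by joining the strands of each copy to those of the next.

An {\em ideal} is a sequence $P$ of two-sided ideals $P_n\subset A_n$ with $P_m*A_n\subset P_{m+n}$. Conjugating by permutations, we get $A_n*P_m\subset P_{m+n}$ as well. We call $P$ {\em admissible} if it contains no nonzero element of any $k[S_n]$, and if $x*x'\in P$ implies $x\in P$ or $x'\in P$.

\begin{Lem}\label{prime}
An element which lies in every admissible ideal is tensor nilpotent.
\end{Lem}

\begin{proof}
Suppose that $x$ is not tensor nilpotent. Let $\Sigma$ be the set of all conjugates, under permutations, of the elements $e*x^{*r}$ with $r\geq0$ and $0\neq e\in k[S_n]$, $n\geq0$.

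The diagram basis shows that a tensor product of nonzero morphisms of $\DD_t$ is nonzero. So $0\notin\Sigma$, and $\Sigma$ is closed under $*$. By Zorn's lemma, there is an ideal $P$ which is maximal among the ideals disjoint from $\Sigma$.

Suppose that $x'*x''\in P$ with $x',x''\notin P$. Then the ideals $P+(x')$ and $P+(x'')$ both meet $\Sigma$. The $*$ product of an element of one with an element of the other lies in $P+(x'*x'')=P$, which is a contradiction. Thus $P$ is admissible, and $x\notin P$.
\end{proof}

\subsection{The monodromy modulo an admissible ideal}

\begin{Prop}\label{scalar}
If $P$ is admissible, then $y-a\in P$ for some eigenvalue $a$ of $y$.
\end{Prop}

\begin{proof}
All equations in this proof are taken modulo $P$. A $*$ product of nonzero elements is then nonzero, and Lemma \ref{cosets} bounds the dimension of $\pi A_n\pi$.

Let $0\neq x\in A_1$. The element $x^{*n}$ commutes with $S_n$. Call $x$ {\em even} if $f_nx^{*n}\neq0$ for all $n$, and {\em odd} if $g_nx^{*n}\neq0$ for all $n$. If one of these products vanishes for some $n$, it vanishes for all larger $n$.

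We claim that $x$ is even or odd. If it is neither, then $f_mx^{*m}=g_mx^{*m}=0$ for some $m$. Every Young diagram with $m^2$ cells has a row or a column of length at least $m$. So $f_m$ and $g_m$ generate the unit ideal of $k[S_{m^2}]$. This gives $x^{*m^2}=0$, a contradiction.

The algebra $A_1/P_1$ is nonzero, finite dimensional and generated by $y$. If it is not $k$, it contains a nonzero element of square zero or an idempotent other than $0$ and $1$. We exclude both.

Case $(a)$: $x\neq0$ and $x^2=0$. Choose $\pi=f_n$ or $g_n$ with $\pi x^{*n}\neq0$. The element $D=x_1+\dots+x_n$ commutes with $\pi$, and
$$\pi D^n=n!\,\pi x^{*n}\neq0,\qquad D^{n+1}=0 .$$
So $\pi,\pi D,\dots,\pi D^n$ are linearly independent. This contradicts Lemma \ref{cosets} when $n\geq K$.

Case $(b)$: $p$ and $q=1-p$ are nonzero idempotents. Suppose first that both are even. For $0\leq j\leq n$, put $\epsilon_j=p^{*j}*q^{*(n-j)}$, and let $z_j$ be the sum of its $\binom nj$ rearrangements. The $z_j$ are orthogonal idempotents which commute with $S_n$. We have $\epsilon_j\tau\epsilon_j=0$ for every permutation $\tau\notin S_j\times S_{n-j}$. Therefore
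$$\epsilon_j(f_nz_j)\epsilon_j=\epsilon_jf_n\epsilon_j=\binom nj^{-1}\,(f_jp^{*j})*(f_{n-j}q^{*(n-j)})\neq0 .$$
So the $f_nz_j$ are $n+1$ nonzero orthogonal idempotents in $f_nA_nf_n$. This contradicts Lemma \ref{cosets} for large $n$. In the same way, $p$ and $q$ are not both odd.

After exchanging $p$ and $q$ if necessary, we conclude that $p$ is not odd and $q$ is not even. Choose $m$ with $g_mp^{*m}=0$ and $f_mq^{*m}=0$. We finish with the hook argument of \cite{BR,De1}.

For a Young diagram $\lambda$, let $\zeta_\lambda\in k[S_{|\lambda|}]$ be its central idempotent. If $\lambda$ has at least $m$ rows, then $\zeta_\lambda$ lies in the ideal generated by $g_m$, so $\zeta_\lambda p^{*|\lambda|}=0$. Likewise $\zeta_\mu q^{*|\mu|}=0$ if $\mu$ has at least $m$ columns.

Let $\nu$ be the $m\times m$ square, and put $n=m^2$. If $\lambda$ has fewer than $m$ rows and $\mu$ has fewer than $m$ columns, the Littlewood--Richardson coefficient $c^\nu_{\lambda\mu}$ is zero. In that case $\zeta_\nu(\zeta_\lambda*\zeta_\mu)=0$. Hence
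$$\zeta_\nu\epsilon_j=\sum_{|\lambda|=j,\ |\mu|=n-j}\zeta_\nu\,(\zeta_\lambda*\zeta_\mu)\,\epsilon_j=0$$
for every $j$. Summing over all $j$ and all rearrangements gives $\zeta_\nu\in P$. This contradicts the admissibility of $P$.

Thus $y$ is a scalar $a$ modulo $P$. The minimal polynomial of $y$ vanishes at $a$, so $a$ is an eigenvalue.
\end{proof}

\subsection{Proof of Theorem 2 and Corollary 2}

\begin{proof}
Let $p_a\in A_1$ be the projection onto the generalized eigenspace of $y$ for the eigenvalue $a$. It is a polynomial in $y$. Let $a\neq b$. By Proposition \ref{scalar}, every admissible ideal contains $p_a$ or $p_b$, and so it contains $p_a*p_b$. By Lemma \ref{prime}, $p_a*p_b$ is tensor nilpotent, and hence nilpotent. It is also idempotent, so it is zero. Summing over $b$, we get
$$p_a*1=p_a*p_a=1*p_a .$$

Realize $X$ as a summand of a sum of words, and expand $p_a$ in diagrams. Write $p_a=1\otimes\alpha_a+p'$, where in no diagram of $p'$ are the two endpoints of the first copy of $V$ joined to each other. The last equation gives $p'_1=p'_2$. The first strand is vertical in every diagram of $p'_2$ and in no diagram of $p'_1$. So $p'=0$.

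The $\alpha_a$ are orthogonal idempotents of $\End(X)$ with sum $1$. They are morphisms in the center, because $p_a$ commutes with $y$. Thus $X=\bigoplus X_a$, where $y$ has the single eigenvalue $a$ on $V\otimes X_a$. There are no nonzero morphisms in the center between objects with different eigenvalues.

Now apply Proposition \ref{scalar} and Lemma \ref{prime} to $X_a$. They show that $u=a^{-1}y-1$ is tensor nilpotent. Conversely, let $u$ be tensor nilpotent with $u_1u_2=u_2u_1$. Then $u$ is nilpotent, so $y=a(1+u)$ is invertible, and Lemma \ref{matrix} provides the half-braiding. This proves Theorem 2.

Finally, let $t\notin\mathbb Z$, so that $\DD_t$ is semisimple, and let $(X,u)$ be a simple object of $\ZZ_a$. The image of the morphism $V^*\otimes V\otimes X\to X$ which corresponds to $u$ is a subobject stable under $u$. If $u\neq0$, this morphism is therefore surjective. Its iterates are then surjective too, so $u_1\cdots u_n\neq0$ for all $n$, a contradiction. Hence $u=0$, and $X$ is simple in $\DD_t$. This proves Corollary 2.
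\end{proof}

\end{document}
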